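# Minimal binary equality words with at least three $a$'s and three $b$'s are $a^ib^j$ and $(ab)^ia$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a minimal element of the equality set of two distinct non-periodic binary morphisms. We prove that if each letter occurs in $w$ at least three times, then $w=a^ib^j$ or $w=(ab)^ia$, up to exchange of the letters. Both families occur, and the bound three is optimal. The words in which some letter occurs at most twice are already known, so this completes the classification of binary equality sets.

## 1. Introduction

The equality set $\mathrm{Eq}(g,h)$ of morphisms $g,h:\{a,b\}^*\to\Delta^*$ consists of the words $w$ with $g(w)=h(w)$. The problem of determining which languages arise in this way goes back to Čulík and Karhumäki [2]. Its difficult part concerns non-periodic morphisms. After a partial description by Ehrenfeucht, Karhumäki and Rozenberg [3], Holub proved the following.

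**Theorem 1** ([7], [8]). *Let $g$ and $h$ be distinct non-periodic binary morphisms.*

(A) *Distinct minimal elements of $\mathrm{Eq}(g,h)$ have different first letters and different last letters. In particular, there are at most two of them.*

(B) *If there are two, then $\mathrm{Eq}(g,h)=\{a^ib,ba^i\}^*$ for some $i\ge1$, up to exchange of the letters.*

This leaves open which words $w$ satisfy $\mathrm{Eq}(g,h)=w^*$ for some such pair. Holub and Sýkora [9] classified the equality words in which one letter occurs exactly twice. Hadravová and Holub [6] treated the words $a^ib^ja^k$. For general words, the strongest result is due to Hadravová [4], improving on [5]. It says that $w$ is $a^ib^j$ or $(ab)^ia$, up to exchange of the letters, under two hypotheses: each letter occurs at least nine times, and no overflow is repeated along $w$.

We remove the second hypothesis and lower the bound in the first to its optimal value.

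**Theorem 2.** *Let $g$ and $h$ be distinct non-periodic binary morphisms, and let $w$ be a minimal element of $\mathrm{Eq}(g,h)$ with $|w|_a\ge3$ and $|w|_b\ge3$. Then, up to exchange of the letters,*
$$w=a^ib^j\qquad\text{or}\qquad w=(ab)^ia .$$

Together with Theorem 1 and [9], this gives the complete classification. Call a nonempty word *ratio-primitive* if none of its nonempty proper prefixes has the same ratio of $a$'s to $b$'s as the whole word.

**Theorem 3.** *Up to exchange of the letters, the equality sets of pairs of distinct non-periodic binary morphisms are exactly $\{\varepsilon\}$, $a^*$, the sets $\{a^ib,ba^i\}^*$ with $i\ge1$, and the sets $w^*$ where $w$ is*

(i) *$a^iba^j$ with $i+j\ge1$; or*

(ii) *a ratio-primitive word with $|w|_b=2\le|w|_a$ from the list of Holub and Sýkora [9]; or*

(iii) *$a^ib^j$ with $i,j\ge3$; or*

(iv) *$(ab)^ia$ with $i\ge3$.*

*Remark.* We assign real weights to the letters of $\Delta$ and study the extreme values of the weights of prefixes. This technique is due to Saarela [11], [12], who applied it to other equations. Here we choose a weight that cannot distinguish $g$ from $h$. It determines the sign of the overflow at most places of $w$ and leaves two configurations, which are treated in Sections 6 and 7. Besides standard facts, the proof of Theorem 2 uses only Theorem 1(A) and the result of [6].

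The last section derives consequences for periodicity forcing words and test sets.

## 2. Preliminaries

For standard facts we refer to [10]. A binary morphism $g$ is *periodic* if $g(a)$ and $g(b)$ commute. A nonempty element of $\mathrm{Eq}(g,h)$ is *minimal* if none of its nonempty proper prefixes is in $\mathrm{Eq}(g,h)$. The minimal elements generate $\mathrm{Eq}(g,h)$.

The reversal of a word $z$ is $\overline z$. The morphism $\overline g$ maps each letter $c$ to $\overline{g(c)}$, and $\tau$ is the morphism exchanging $a$ and $b$.

Two words that do not commute form a code. A submonoid of $\Delta^*$ is free if it contains $z'$ whenever it contains $z$ and $zz'$. Every set of words lies in a smallest free submonoid, its *free hull*.

**Lemma 4** (Fine and Wilf). *A word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.*

A word $w$ is *periodicity forcing* if $g(w)=h(w)$ implies that $g=h$ or that both morphisms are periodic.

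**Lemma 5** ([6]). *If $i,k\ge1$, $i+k\ge3$ and $j\ge3$, then $a^ib^ja^k$ is periodicity forcing.*

A *weight* is a morphism $\Delta^*\to(\mathbb R,+)$. The *positions* of a word $W$ are the integers $0,\dots,|W|$, where position $N$ is the boundary after the first $N$ letters.

## 3. Solutions and weights

Throughout, we write
$$x=g(a),\qquad y=g(b),\qquad u=h(a),\qquad v=h(b).$$

**Definition 6.** A *solution* $(g,h,w,\varphi)$ consists of non-periodic morphisms $g,h$, a minimal element $w$ of $\mathrm{Eq}(g,h)$ containing both letters, and a weight $\varphi$, such that

(a) $\alpha=|x|-|u|$ and $\beta=|v|-|y|$ are positive;

(b) $\varphi(x)=\varphi(u)=\sigma_a$ and $\varphi(y)=\varphi(v)=\sigma_b$, where $(\sigma_a,\sigma_b)\ne(0,0)$.

**Lemma 7.** *Let $w$ contain both letters and be a minimal element of the equality set of two distinct non-periodic morphisms. Then $w$ is the word of some solution.*

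*Proof.* As in [7], take the base of the free hull of $\{x,y,u,v\}$ as the new target alphabet $\Delta$. This preserves the equality set and non-periodicity, so $|\Delta|\ge2$. Hence there is a nonzero weight $\varphi$ with $\varphi(x)=\varphi(u)$. From $g(w)=h(w)$ we get $\varphi(y)=\varphi(v)$. The words of weight zero form a proper free submonoid of $\Delta^*$, which cannot contain all of $x,y,u,v$. This gives (b).

We have $\alpha|w|_a=\beta|w|_b$, and $\alpha=\beta=0$ would imply $g=h$. So (a) holds after interchanging $g$ and $h$ if necessary. ∎

Fix a solution. Write $w=w_1\cdots w_n$ with letters $w_i$, and put $W=g(w)=h(w)$ and $L=|W|$. For $0\le i\le n$ let
$$G_i=|g(w_1\cdots w_i)|,\qquad H_i=|h(w_1\cdots w_i)|,\qquad D_i=G_i-H_i .$$
The sequence $D_i$ rises by $\alpha$ at each $a$ and falls by $\beta$ at each $b$. By minimality, it vanishes only at $0$ and $n$. The *overflow* at $i$ is the element $h(w_1\cdots w_i)^{-1}g(w_1\cdots w_i)$ of the free group.

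The intervals $[G_{k-1},G_k]$ and $[H_{k-1},H_k]$ are the $k$-th *$g$-piece* and the $k$-th *$h$-piece*. An index $i$ is a *peak* if $w_iw_{i+1}=ab$, and a *valley* if $w_iw_{i+1}=ba$. For such an index put
$$\mathcal G_i=[G_{i-1},G_{i+1}],\qquad \mathcal H_i=[H_{i-1},H_{i+1}].$$

Let $f(N)$ be the $\varphi$-weight of the prefix of $W$ of length $N$. By (b),
$$E_i:=f(G_i)=f(H_i).$$
We call $E_i$ the *level* of $i$.

We may replace $\varphi$ by $-\varphi$ in any solution. There are two further symmetries.

- The *reversal* $(\overline g,\overline h,\overline w,\varphi)$ replaces $D_i$ by $-D_{n-i}$.
- The *exchange* $(h\circ\tau,\,g\circ\tau,\,\tau(w),\,-\varphi)$ replaces $D_i$ by $-D_i$ and $E_i$ by $-E_i$, and interchanges peaks with valleys. It preserves the condition $\sigma_a>0>\sigma_b$.

Theorem 1(A) enters through the next lemma.

**Lemma 8.** *There are no peaks $i<j$ with $D_i=D_j$ and $\mathcal G_i\cap\mathcal H_i\ne\emptyset$.*

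*Proof.* Suppose there are. Then $\mathcal G_i\cup\mathcal H_i$ is an interval containing $G_i$ and $H_i$. Translation by $G_j-G_i=H_j-H_i$ maps $\mathcal G_i$ to $\mathcal G_j$ and $\mathcal H_i$ to $\mathcal H_j$, preserving the letters of $W$. So the overflows at $i$ and $j$ are equal, and
$$w'=w_1\cdots w_i\,w_{j+1}\cdots w_n\in\mathrm{Eq}(g,h).$$
The length differences at the nonempty proper prefixes of $w'$ are among $D_1,\dots,D_{n-1}$, so $w'$ is minimal. It is shorter than $w$ and has the same first letter, contrary to Theorem 1(A). ∎

## 4. The sign of the overflow

The aim of this section is Lemma 12. We prepare for it with an algebraic tool and a geometric one.

For a real number $s>0$ put
$$A_i=\sum_{k\le i,\ w_k=a}s^{E_{k-1}},\qquad B_i=\sum_{k\le i,\ w_k=b}s^{E_{k-1}},$$
and let $A_i'=A_n-A_i$ and $B_i'=B_n-B_i$. (These sums are specializations of Fox derivatives.) We write $\operatorname{ord}$ for the least exponent in a sum of powers of $s$, with $\operatorname{ord}0=\infty$.

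**Lemma 9.** *For every $s>0$, the number $A_iB_n-B_iA_n$ has the same sign as $D_i$.*

*Proof.* Let $\Phi(z)$ be the sum of $s^{\varphi(z')}$ over the nonempty prefixes $z'$ of $z$. Then $\Phi(z_1z_2)=\Phi(z_1)+s^{\varphi(z_1)}\Phi(z_2)$, and $\Phi$ increases strictly along the prefixes of $W$. Put $X=\Phi(x)-\Phi(u)$ and $Y=\Phi(v)-\Phi(y)$. It follows that
$$\Phi(g(w_1\cdots w_i))-\Phi(h(w_1\cdots w_i))=XA_i-YB_i$$
has the sign of $D_i$. For $i=1$ this shows that $X$ or $Y$ is positive. For $i=n$ it gives $XA_n=YB_n$. Hence $(X,Y)$ is a positive multiple of $(B_n,A_n)$. ∎

**Lemma 10.** *Suppose that $w_1=a$, that $\sigma_a\ge0$, and that $E_k>0$ whenever $w_k=b$. Then $D_{k-1}>0$ whenever $w_k=b$.*

*Proof.* Let $w_k=b$ and $i=k-1$. We have
$$A_iB_n-B_iA_n=A_nB_i'-B_nA_i'.$$
The hypotheses give $\operatorname{ord}A_n\le0$ and $\operatorname{ord}B_n>-\sigma_b$. Each run of $a$'s in $w_k\cdots w_n$ immediately follows a letter $b$ of that word, so $\operatorname{ord}A_i'\ge\operatorname{ord}B_i'+\sigma_b$. Therefore
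$$\operatorname{ord}(B_nA_i')>\operatorname{ord}B_i'\ge\operatorname{ord}(A_nB_i').$$
The expression is thus positive for small $s$, and Lemma 9 applies. ∎

If $\sigma_a>0>\sigma_b$, then the peaks and valleys are the interior local extrema of the sequence of levels. In this situation we compare the extreme values of $f$ in the two factorizations of $W$.

**Lemma 11.** *Let $\sigma_a>0>\sigma_b$. Let an index $r\le n$ and a position $N$ satisfy*
$$\max(G_{i+1},H_{i+1})\le N\le\min(G_r,H_r)\quad\text{for all peaks } i<r;$$
*for instance, $r=n$ and $N=L$. Consider only the peaks $i<r$. Suppose that there is at least one, and that their greatest level $P$ satisfies $P\ge E_0$ and $P\ge E_r$.*

(A) *If $P>E_0$, then the first peak of level above $E_0$ has level $P$.*

(B) *If $P>E_r$, then the last peak of level above $E_r$ has level $P$.*

(C) *If both inequalities are strict, then only one peak $i$ has level $P$, and all maximum points of $f$ on $[0,N]$ lie in $\mathcal G_i\cap\mathcal H_i$.*

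*Proof.* Call the maximum points of $f$ on $\mathcal G_i$ the *$g$-summits* of the peak $i$. Since $\mathcal G_i$ spells $xy$, they form a set $G_i+T_g$ and have height $E_i+o_g$, where $T_g$ and $o_g\ge0$ do not depend on $i$. They are interior points of $\mathcal G_i$, so the summits of different peaks are distinct and come in the order of the peaks. On the $k$-th $g$-piece we have
$$f\le\max(E_{k-1},E_k)+o_g. \tag{1}$$
Define the $h$-summits, $T_h$ and $o_h$ in the same way.

The interval $[0,N]$ contains all summits of the peaks considered, and it is covered by the first $r$ pieces of either kind. Moreover, $E_k\le P$ for $k\le r$. The maximum of $f$ on $[0,N]$ therefore equals both $P+o_g$ and $P+o_h$. Write $o=o_g=o_h$.

Say that a peak $i$ is *aligned* if its first $g$-summit is also its first $h$-summit. In that case $\mathcal G_i$ meets $\mathcal H_i$, and $D_i=\min T_h-\min T_g$. By Lemma 8, at most one peak is aligned.

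(A) Suppose that a peak $i$ satisfies $E_i>E_k$ for all $k<i$. By (1), the first position with $f\ge E_i+o$ is the first $g$-summit of $i$. Likewise it is the first $h$-summit, so $i$ is aligned. This applies both to the first peak above $E_0$ and to the first peak of level $P$. Hence these coincide.

(B) Suppose that a peak $i$ satisfies $E_i>E_k$ for $i<k\le r$. The last position of $[0,N]$ with $f\ge E_i+o$ is then both the last $g$-summit and the last $h$-summit of $i$. By Lemma 8 there is at most one such peak, and we conclude as in (A).

(C) An index $k\le r$ of level $P$ is now necessarily a peak. By (1), the maximum points of $f$ on $[0,N]$ are exactly the $g$-summits of the peaks of level $P$. They are also exactly the $h$-summits of these peaks. Counting gives $|T_g|=|T_h|$. Listing the points in increasing order then shows that every peak of level $P$ is aligned, so there is only one. ∎

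By exchange, Lemma 11 has a dual form for valleys, their least level, and the minimum points of $f$.

**Lemma 12.** *Suppose that $w$ starts with $a$ and $w\notin a^+b^+a^+$. Then $D_{k-1}>0$ whenever $w_k=b$.*

*Proof.* The assertion is obvious for $w\in a^+b^+$, so assume that $w$ has at least two peaks. After a change of sign of $\varphi$ if necessary, either $\sigma_a,\sigma_b\ge0$ or $\sigma_a>0>\sigma_b$. In the first case Lemma 10 applies, so assume the second. The first peak then lies above $E_0=0$. Unless stated otherwise, Lemma 11 is used with $r=n$ and $N=L$.

**1.** If $w$ ends with $b$, then the last peak lies above $E_n$. By Lemma 11, the first and the last peak coincide, a contradiction. So $w$ ends with $a$ and has at least two valleys. Let $j$ be the last valley, and let $Q$ be the least level of a valley. Note that $E_j<E_n$.

**2.** Suppose that $E_n\le0$. By Lemma 11, the first peak is also the last peak above $E_n$. So the second peak has level at most $0$, and the first valley lies below $E_0$. The dual of Lemma 11 now shows that the first valley is $j$, a contradiction. Hence $E_n>0$.

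**3.** If $Q>0$, then Lemma 10 applies. Assume therefore that $Q\le0$, so that $Q$ is the least of all levels. The dual of Lemma 11(B) gives $E_j=Q$. All other valleys have nonnegative level. This is trivial if $Q=0$, and it follows from the duals of (A) and (C) if $Q<0$. Consequently, every peak has level at least $\sigma_a$.

**4.** We claim that $E_{k-1}>0$ whenever $w_k=b$. Otherwise the run of $b$'s containing $w_k$ ends at a negative level, so it is the last run, and $Q<0$. Also $k-1$ is not a peak, so this run has length at least two. Thus all peaks are at most $j-2$.

Let $N$ be a minimum point of $f$. By the dual of Lemma 11(C), we have $N\in\mathcal G_j\cap\mathcal H_j$. So Lemma 11 applies to this $N$ and to $r=j+1$. All peaks lie above $E_0=0$ and above $E_r=Q+\sigma_a$. Hence the first and the last peak coincide, a contradiction.

**5.** Let $w_k=b$ and $i=k-1$. Then $i<j$ and $E_i>0$. The telescoping identity
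$$(s^{\sigma_a}-1)A_i+(s^{\sigma_b}-1)B_i=s^{E_i}-1,$$
together with the same identity for $n$, gives
$$(s^{\sigma_b}-1)(A_iB_n-B_iA_n)=A_i'-s^{E_i}A_n+s^{E_n}A_i .$$
The letter $w_{j+1}=a$ contributes $s^Q$ to $A_i'$, whereas $\operatorname{ord}(s^{E_i}A_n)>Q$. For small $s$, the right side is therefore positive, and so is $s^{\sigma_b}-1$. By Lemma 9, $D_i>0$. ∎

## 5. The structure of a counterexample

**Definition 13.** A *counterexample* is a solution with $|w|_a\ge3$ and $|w|_b\ge3$ such that neither $w$ nor $\tau(w)$ has the form $a^ib^j$ or $(ab)^ia$.

By Lemma 7, it suffices to show that no counterexample exists. The symmetries of Section 3 preserve counterexamples. By Lemma 5, the word of a counterexample lies neither in $a^+b^+a^+$ nor in $b^+a^+b^+$. Applying Lemma 12 to a counterexample, to its exchange and to its reversal, we obtain the following.

**Lemma 14.** *In a counterexample:*

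(A) *if $w$ starts with $a$, then $D_{k-1}>0$ whenever $w_k=b$;*

(B) *if $w$ starts with $b$, then $D_{k-1}<0$ whenever $w_k=a$;*

(C) *if $w$ ends with $a$, then $D_k<0$ whenever $w_k=b$.*

By exchange, we may assume that $w$ ends with $a$. We distinguish two cases according to its first letter.

## 6. Case: $w$ starts and ends with $a$

Consider a counterexample with
$$w=a^{\gamma_0}ba^{\gamma_1}b\cdots ba^{\gamma_q},\qquad \gamma_0,\gamma_q\ge1,\quad q\ge3 .$$
By Lemma 14(A) and (C), the $g$-piece of each letter $b$ lies strictly inside its $h$-piece. So all $\gamma_j$ are positive, and there are nonempty words $S_j,R_j$ for $1\le j\le q$ such that
$$v=S_j\,y\,R_j\quad(1\le j\le q),\qquad x^{\gamma_j}=R_j\,u^{\gamma_j}S_{j+1}\quad(0\le j\le q), \tag{2}$$
where $R_0=S_{q+1}=\varepsilon$. Put $s_j=|S_j|$ and $r_j=|R_j|$. In the respective ranges of $j$,
$$s_j+r_j=\beta,\qquad r_j+s_{j+1}=\gamma_j\alpha. \tag{3}$$
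The numbers $s_1,\dots,s_q$ are the values of $D$ at the peaks, and they are distinct by Lemma 8. Also, $u$ is both a prefix and a suffix of $x$, so $x$ has period $\alpha$.

Let $S$ be the longest of $S_1,\dots,S_q$ and $R$ the longest of $R_1,\dots,R_q$. Let $\rho$ be the difference between the greatest and the least of $s_1,\dots,s_q$. Then
$$|S|+|R|=\beta+\rho,\qquad \rho<|S|<\beta,\qquad \rho<|R|<\beta .$$
Let $\pi$ be the least period of $v$, and let $\Pi$ be the bi-infinite word of period $\pi$ extending $v$.

**Lemma 15.**

(A) *The numbers $s_1,\dots,s_q$ are congruent modulo $\pi$, we have $\rho\ge(q-1)\pi\ge2\pi$, and $SyR$ is a factor of $\Pi$.*

(B) *A factor of $\Pi$ having a period $d$ not divisible by $\pi$ is shorter than $d+\pi$.*

(C) *A common factor of $\Pi$ and $\cdots xxx\cdots$ is shorter than $|x|+\pi$.*

(D) *$|S|+|R|<2|x|+\pi$.*

*Proof.* (A) By (2), $v$ occurs in the bi-infinite word $\Omega=\cdots xx\,y\,xx\cdots$ starting $s_j$ letters before the displayed $y$, for each $1\le j\le q$. Order these occurrences from left to right. The $q-1\ge2$ distances between consecutive ones are periods of $v$, with sum $\rho<|v|$. Each such distance $d$ therefore satisfies $d+\pi\le\rho<|v|$, and Lemma 4 gives $\pi\mid d$. Consecutive occurrences overlap in more than $\pi$ letters, so their union $SyR$ has period $\pi$.

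(B) Otherwise, by Lemma 4, the factor has the period $\gcd(d,\pi)<\pi$. Then so do $\Pi$ and $v$, a contradiction.

(C) Otherwise $\pi$ divides $|x|$ by (B), and $\cdots xxx\cdots$ has period $\pi$. Since $|S|,|R|>\pi$, it follows from (A) that $\Omega$ has period $\pi$. Then $xyx$ has period $|x|$, so $xy=yx$, a contradiction.

(D) Applying (C) to $R$ gives $|x|>\pi$. The assertion is trivial if $|S|,|R|\le|x|$. Otherwise $x$ is a factor of $\Pi$. In $\cdots xxx\cdots$, take one of the displayed copies of $x$, the occurrence of $R$ starting where it starts, and the occurrence of $S$ ending where it ends. Since $|x|>\pi$, their union is a factor of $\Pi$. Its length is at least $|S|+|R|-|x|$, and (C) applies. ∎

### 6.1. The case: $\pi$ divides $\alpha$

**Claim 1.** *There is no counterexample starting and ending with $a$ in which $\pi\mid\alpha$.*

*Proof.* Put $e=\alpha/\pi$. Since $s_1=\gamma_0\alpha$ and $r_q=\gamma_q\alpha$, Lemma 15(A) shows that all $s_j$ and $r_j$ are multiples of $\pi$. Let $t$ be the prefix of $R$ of length $\pi$, and $t'$ the suffix of $S$ of length $\pi$. Each $R_j$ is a power of $t$, and each $S_j$ is a power of $t'$.

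As $|R|,|S|\ge\alpha$, we have $x=t^eu=u(t')^e$. Roots in a free group are unique, so $tu=ut'$. Now (2) becomes
$$(t^eu)^{\gamma_j}=t^{\,r_j/\pi}\,u^{\gamma_j-1}\,t^{\,s_{j+1}/\pi}\,u .$$
The word $t$ is primitive. It does not commute with $u$, since otherwise $x\in t^+$, contrary to Lemma 15(C). So $\{t,u\}$ is a code. Comparing the initial powers of $t$, we see that
$$\gamma_j\ge2\quad\text{implies}\quad r_j=\alpha .$$

Since $r_0=0$, we get $\gamma_0=1$. By reversal, $\gamma_q=1$, and hence $r_q=\alpha$. The numbers $r_j$ are distinct, so $\gamma_j=1$ for all remaining $j$ as well. Thus $w=(ab)^qa$, which is excluded by Definition 13. ∎

### 6.2. The case: $\pi$ does not divide $\alpha$

**Claim 2.** *There is no counterexample starting and ending with $a$ in which $\pi\nmid\alpha$.*

*Proof.* **1.** The word $x$ has period $\alpha$ and length $\alpha+|u|$. So Lemma 15(B) gives
$$|u|\ge\pi\quad\Longrightarrow\quad |S|<\alpha+\pi\ \text{ and }\ |R|<\alpha+\pi. \tag{4}$$
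If $|u|<\pi$, we use Lemma 15(D) instead. In both cases,
$$\beta+\rho<2\alpha+3\pi,\qquad\text{and hence}\qquad\beta<2\alpha+\pi. \tag{5}$$

**2.** Put $c_j=\gamma_j$ for $1\le j<q$, and $c_q=\gamma_q+\gamma_0$. By (3), the numbers $d_j=c_j\alpha-\beta$ are
$$s_2-s_1,\ \dots,\ s_q-s_{q-1},\ s_1-s_q .$$
They are nonzero multiples of $\pi$, of absolute value at most $\rho$, and their sum is zero.

If $d_j<0$, then $c_j\alpha\le\beta-\pi<2\alpha$, so $c_j=1$. Thus $d=\beta-\alpha$ is a positive multiple of $\pi$, and every negative $d_j$ equals $-d$. No $c_j$ equals $2$, since $2\alpha-\beta=\alpha-d$ is not a multiple of $\pi$. In particular $c_q\ge3$, and by reversal we may assume that $\gamma_0\ge2$.

**3.** Now $\beta>s_1\ge2\alpha$. By (5) and Lemma 15(A), we get $\rho=2\pi$ and $q=3$. Moreover $\alpha<d$, so $2\pi=\rho<\beta<2d$, which forces $d=2\pi$. The three numbers $d_j$ are therefore $-2\pi,\pi,\pi$ in some order.

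From $\beta=\alpha+2\pi$ and (5) we get $\alpha>\pi$. If $d_j=\pi$, then $(c_j-1)\alpha=3\pi$ and $c_j\ge3$, so $c_j=3$. It follows that
$$\alpha=\tfrac32\pi,\qquad\beta=\tfrac72\pi,\qquad\gamma_0=2,\qquad\gamma_3=1 .$$
By (3), $s_1=3\pi$ and $s_3=2\pi$. The only remaining possibility for $s_2$ is $\pi$. Then $r_2=\tfrac52\pi$ and $\gamma_2=3$.

**4.** We have $|S|=3\pi>\alpha+\pi$, so $|u|<\pi$ by (4). Hence $x$ is a suffix of $S$, and thus a factor of $\Pi$. Lemma 15(D) reads $\tfrac{11}2\pi<4\pi+2|u|$, so $|u|>\tfrac34\pi$.

In the word $x^3=R_2u^3S_3$, the middle $x$ and the factor $u^3$ occupy the intervals
$$\left[\tfrac32\pi+|u|,\ 3\pi+2|u|\right]\qquad\text{and}\qquad\left[\tfrac52\pi,\ \tfrac52\pi+3|u|\right].$$
Their overlap has length $\tfrac12\pi+2|u|>|u|+\pi$. It is a factor of $\Pi$ with period $|u|<\pi$, contrary to Lemma 15(B). ∎

## 7. Case: $w$ starts with $b$ and ends with $a$

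Consider a counterexample of this kind. Since $w\notin b^+a^+$, it has a peak and at least two valleys. Lemma 14(B) and (C) give the following.
$$\text{If }D_i>0,\text{ then }i\text{ is a peak, }D_{i-1}<0\text{ and }D_{i+1}<0. \tag{6}$$

If $\sigma_a>0>\sigma_b$, then the first valley lies below $E_0$ and the last one lies below $E_n$. They coincide by the dual of Lemma 11, a contradiction. After a change of sign if necessary, we therefore have $\sigma_a,\sigma_b\ge0$ and $E_n>0$.

We pass to a second weight,
$$\theta(z)=\varphi(z)-\kappa|z|,\qquad\text{where }\kappa=E_n/L>0 .$$
Let $F(N)$ be the $\theta$-weight of the prefix of $W$ of length $N$. Since $\theta(W)=0$, both $(\theta(x),\theta(y))$ and $(\theta(u),\theta(v))$ are proportional to $(\alpha,-\beta)$. So there are numbers $\lambda,\mu$ with
$$F(G_i)=\lambda D_i,\qquad F(H_i)=\mu D_i,\qquad\mu-\lambda=\kappa>0 .$$

Applying both reversal and exchange, and then restoring the sign of $\varphi$, gives a counterexample of the same kind with $(-\mu,-\lambda)$ in place of $(\lambda,\mu)$. We call it the *mirror* counterexample. Passing to it if necessary, we assume that $\mu>0$.

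Put
$$M=\max_iD_i,\qquad m=\min_iD_i,\qquad D_k^+=\max(D_{k-1},D_k),\qquad D_k^-=\min(D_{k-1},D_k).$$
If $w_k=w_{k'}$, then the graph of $F$ on the $k'$-th $g$-piece is a copy of its graph on the $k$-th one, raised by $\lambda(D_{k'}-D_k)$. The same holds for $h$-pieces with $\mu$ in place of $\lambda$.

The value $m$ is attained at a valley. The value $M$ is attained at a peak or at both ends of $w$. So each letter occurs at an index with $D_k^-=m$ and at an index with $D_k^+=M$. Let $F_{\min}$ and $F_{\max}$ be the extreme values of $F$. On the $k$-th $h$-piece we then have
$$F_{\min}+\mu(D_k^--m)\le F\le F_{\max}-\mu(M-D_k^+). \tag{7}$$

### 7.1. The case: $\lambda\ge0$

**Claim 3.** *There is no counterexample starting with $b$ and ending with $a$ in which $0\le\lambda<\mu$.*

*Proof.* Let $c$ be the letter of a $g$-piece containing a maximum point of $F$. If $w_k=c$, then the $k$-th $g$-piece contains a position with $F\ge F_{\max}-\lambda(M-D_k^+)$. Since $\lambda<\mu$, comparison with (7) gives the following.

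(a) If $w_k=c$ and $D_k^+<M$, then some position of the $k$-th $g$-piece lies only in $h$-pieces $k'$ with $D_{k'}^+>D_k^+$.

A valley $j$ is adjacent to both letters. So, in the same way, $\mathcal G_j$ contains a position with $F\le F_{\min}+\lambda(D_j-m)$. This gives a second fact.

(b) If $j$ is a valley with $D_j>m$, then some position of $\mathcal G_j$ lies only in $h$-pieces $k'$ with $D_{k'}^-<D_j$. If $D_j=m$, then $\mathcal G_j$ contains a minimum point of $F$.

**1.** Let $\ell$ be the first valley, so that $D_\ell=-\ell\beta$. If $D_{\ell+1}<0$, then $\mathcal G_\ell$ is covered by the first $\ell+1$ $h$-pieces. If $D_{\ell+1}>0$, then (6) gives $-\beta<D_{\ell+2}<0$, and $\mathcal G_\ell$ is covered by the first $\ell+2$ $h$-pieces. In both cases all the covering pieces have $D_{k'}^-\ge D_\ell$. By (b),
$$m=D_\ell=-\ell\beta .$$
Thus $\mathcal G_\ell$ contains a minimum point of $F$. By (7), this point lies in none of the first $\ell-1$ $h$-pieces. Hence
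$$H_{\ell-1}\le G_{\ell+1}. \tag{8}$$

**2.** Suppose that $M>0$. Let $i$ be the last index with $D_i>0$, and let $j$ be the next valley. By (6), $i$ is a peak and $0<D_i<\beta$. So $D_j$ is not a multiple of $\beta$, and therefore $D_j>m$. But $\mathcal G_j\subseteq[H_i,H_{j+1}]$, and the $h$-pieces $i+1,\dots,j+1$ all have $D_{k'}^-\ge D_j$. This contradicts (b). Hence $M=0$, and $D_i<0$ for $0<i<n$.

**3.** There is an index $k$ with $\ell+1<k<n$ and $w_k=c$. For $c=b$ this holds because $w$ has a peak, and for $c=a$ because $|w|_a\ge3$. Choose such a $k$ with $D_k^+$ maximal. Note that $D_k^+<0=M$.

Every peak $i$ satisfies $D_i\le D_k^+$. Indeed, $i$ or $i+1$ is one of the indices from which $k$ was chosen, unless $c=a$ and $i=\ell+1$. In that case $D_i=m+\alpha\le D_k^+$. Furthermore, $D_{\ell-1}=m+\beta$ is at most the value of $D$ at any peak. It follows that
$$D_i\le D_k^+\qquad\text{for }\ell-1\le i\le k .$$
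By (8) and step 2, the $k$-th $g$-piece lies in $[H_{\ell-1},H_k]$. So it is covered by $h$-pieces with $D_{k'}^+\le D_k^+$, contrary to (a). ∎

### 7.2. The case: $\lambda<0$

**Claim 4.** *There is no counterexample starting with $b$ and ending with $a$ in which $\lambda<0<\mu$.*

*Proof.* The comparison of pieces that gave (7) now shows the following.

- A maximum point of $F$ lies only in $g$-pieces with $D_k^-=m$, and only in $h$-pieces with $D_k^+=M$.
- A minimum point of $F$ lies only in $g$-pieces with $D_k^+=M$, and only in $h$-pieces with $D_k^-=m$.

Pieces of the same kind with the same letter and the same value $D_k$ carry the same graph. So for every valley $j$ with $D_j=m$, the interval $\mathcal G_j$ contains a maximum point and $\mathcal H_j$ contains a minimum point. For every peak $i$ with $D_i=M$, the interval $\mathcal H_i$ contains a maximum point and $\mathcal G_i$ contains a minimum point.

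**1.** Suppose that $M>0$. Let $i$ and $j$ be the first indices with $D_i=M$ and $D_j=m$. Since $D_1=-\beta$ and $D_{n-1}=-\alpha$, we have $M-m>\max(\alpha,\beta)$, so $|i-j|\ge2$. The first maximum point of $F$ lies in $\mathcal G_j\cap\mathcal H_i$, and the first minimum point lies in $\mathcal G_i\cap\mathcal H_j$. Using (6), we get
$$H_{j-1}\le G_{i+1}<H_{i+1}\le H_{j-1}\quad\text{if }i<j,$$
$$H_{i-1}\le G_{j+1}\le G_{i-1}<H_{i-1}\quad\text{if }j<i .$$
Both are impossible. Hence $M=0$, and $D_k^+=M$ holds only for $k=1$ and $k=n$.

**2.** Let $j$ be a valley with $D_j=m$. Each letter occurs more than once and $D_i<0$ for $0<i<n$, so $m<-\max(\alpha,\beta)$. Therefore $2\le j\le n-2$. Write $w=w'\,ba\,w''$ with $|w'|=j-1$.

Let $N\in\mathcal G_j$ be a maximum point of $F$. It lies in the first or the last $h$-piece. Since $N\le G_{n-1}<H_{n-1}$, it lies in the first. Similarly, a minimum point in $\mathcal H_j$ is at least $H_1>G_1$, so it lies in the last $g$-piece. Thus
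$$|g(w')|\le N\le|v|,\qquad|h(w'')|\le|x|. \tag{9}$$

**3.** Since $w\notin b^+a^+$, either $w'$ contains $a$ or $w''$ contains $b$. The mirror counterexample also satisfies $\lambda<0<\mu$, so we may assume the former. As $w'$ starts with $b$, (9) gives
$$|x|<N\le|v| .$$
By (9) again, $w''$ contains no $b$. Hence $W=g(w')\,y\,x^e$ for some $e\ge1$.

The $h$-piece of the third letter $b$ starts at a position at least $2|v|>|g(w')y|$. So $v$ is a factor of $x^e$, and every factor of $v$ of length $|x|$ has weight $\theta(x)=\lambda\alpha<0$. Since $v$ is a prefix of $W$, we obtain $F(N-|x|)>F(N)$. This contradicts the choice of $N$. ∎

Claims 1–4 cover all counterexamples, and Theorem 2 follows.

## 8. Equality sets and test sets

*Proof of Theorem 3.* Let $g\ne h$ agree on a word $w$ containing both letters. The images of a nonempty prefix of $w$ have equal lengths exactly when the prefix has the same ratio as $w$. So $w$ is minimal if and only if it is ratio-primitive. Theorems 1 and 2 and the classification in [9] now show that every equality set is on the list.

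Conversely, the following pairs of non-periodic morphisms realize the listed sets other than those of (ii).

| $g(a)$ | $g(b)$ | $h(a)$ | $h(b)$ | $\mathrm{Eq}(g,h)$ |
|---|---|---|---|---|
| $0$ | $1$ | $1$ | $0$ | $\{\varepsilon\}$ |
| $0$ | $1$ | $0$ | $11$ | $a^*$ |
| $0^i10^i$ | $y=(10^{2i})^{i-1}1$ | $0$ | $y0^iy$ | $\{a^ib,ba^i\}^*$ |
| $00$ | $1$ | $0$ | $0^i10^j$ | $(a^iba^j)^*$ |
| $(0^{ij}1)^j$ | $0^i$ | $0^j$ | $(10^{ij})^i$ | $(a^ib^j)^*$ |
| $(01)^i0$ | $1$ | $0$ | $1(01)^{i+1}$ | $((ab)^ia)^*$ |

The first two rows are clear. In the others, substitution shows that the morphisms agree on the stated generators, which are ratio-primitive. Theorem 1(B) excludes a further generator, except in the fourth row when $i=0$ or $j=0$. There the only candidate is the reversed word, and its two images start with different letters.

Finally, a word $w$ as in (ii) is a minimal element of some equality set by [9]. That set is $w^*$ by Theorem 1. ∎

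**Example 16.** The bound three in Theorem 2 cannot be lowered for either letter, however often the other letter occurs. For $j=2k+1$, let
$$g(a)=10^j1,\qquad g(b)=1,\qquad h(a)=0,\qquad h(b)=1(10^j1)^k1 .$$
Then $ba^jb$ is a minimal element of $\mathrm{Eq}(g,h)$.

A *test set* of a language is a subset such that any two morphisms agreeing on the subset agree on the whole language. By [7], every binary language has a test set of at most two words. If all words of the language have the same ratio, one word usually suffices.

**Theorem 17.** *Let $z\in\{a,b\}^+$. Suppose that neither $z$ nor $\tau(z)$ belongs to a set $\{a^ib,ba^i\}^*$, and that neither is a power of a word $a^ib^j$, of a word $(ab)^ia$, or of a word with at most two $b$'s. Then $z$ is periodicity forcing. Moreover, $\{z\}$ is a test set of every language that contains $z$ and consists of words with the same ratio as $z$.*

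*Proof.* Let $g\ne h$ and $g(z)=h(z)$. By Theorem 3, one of the morphisms, say $h$, is periodic. Suppose that $g$ is not. The morphisms agree on the primitive root $w$ of $z$, which contains each letter at least three times. So $g(w)=h(w)$ is a proper power. However, a non-periodic binary morphism can map a primitive word of length at least two to a proper power only if that word is conjugate to some $a^kb$ or $ab^k$ (see [1]). This contradiction shows that both morphisms are periodic.

Two periodic morphisms that agree on $z$ take their values in the powers of a common word. They give images of equal length, and hence equal images, to every word with the same ratio as $z$. ∎

## References

[1] E. Barbin-Le Rest and M. Le Rest. Sur la combinatoire des codes à deux mots. *Theoret. Comput. Sci.* 41 (1985), 61–80.

[2] K. Čulík II and J. Karhumäki. On the equality sets for homomorphisms on free monoids with two generators. *RAIRO Inform. Théor.* 14 (1980), 349–369.

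[3] A. Ehrenfeucht, J. Karhumäki and G. Rozenberg. On binary equality sets and a solution to the test set conjecture in the binary case. *J. Algebra* 85 (1983), 76–85.

[4] J. Hadravová. A length bound for binary equality words. *Comment. Math. Univ. Carolin.* 52 (2011), 1–20.

[5] J. Hadravová and Š. Holub. Large simple binary equality words. In *Developments in Language Theory*, LNCS 5257, Springer, 2008.

[6] J. Hadravová and Š. Holub. Equation $x^iy^jx^k=u^iv^ju^k$ in words. In *Language and Automata Theory and Applications*, Springer, 2015; arXiv:1501.03602.

[7] Š. Holub. Binary equality sets are generated by two words. *J. Algebra* 259 (2003), 1–42; revised version arXiv:1209.4061.

[8] Š. Holub. A unique structure of two-generated binary equality sets. In *Developments in Language Theory*, LNCS 2450, Springer, 2003, 245–257.

[9] Š. Holub and J. Sýkora. Binary equality words with two $b$'s. *Comment. Math. Univ. Carolin.* 59 (2018), 153–172.

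[10] M. Lothaire. *Combinatorics on Words*. Addison-Wesley, 1983.

[11] A. Saarela. Word equations where a power equals a product of powers. In *STACS 2017*, LIPIcs 66, article 55.

[12] A. Saarela. Studying word equations by a method of weighted frequencies. *Fund. Inform.* 162 (2018), 223–235.
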